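\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\EE{\mathsf E}\def\LL{\mathbb L}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cC{\mathcal C}
\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cZ{\mathcal Z}
\def\eps{\varepsilon}\def\hG{\hat G}\def\hL{\hat L}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}.}

\begin{document}
\title{\textbf{Threshold structure and generic finiteness of equilibria\\ in nonzero-sum games of stopping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We describe all Markov-perfect equilibria of $N$-player stopping games of war-of-attrition type on a linear diffusion, for smooth costs of general shape. Under an explicit non-degeneracy condition, every equilibrium is built from a locally finite family of thresholds. Suppose in addition that near each endpoint of the state space at most one player has an incentive to stop. Then, for an open and dense set of costs, the number of equilibria is finite and odd. Each of them consists of finitely many stopping intervals and finitely many points of stopping in local time, and is a non-singular root of a system of algebraic equations. The signs of the Jacobians add up to one, which gives a necessary and sufficient condition for uniqueness.
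\medskip

\textbf{MSC2020 subject classification}: 91A55, 91A15, 60G40, 60J60, 35R35.

\section{Introduction}

Let $X$ be a regular diffusion on an open interval $\cI\subseteq\RR$, let $r>0$ and let $N\ge2$. Each player $i\in\{1,\dots,N\}$ selects a time $\tau_i$, the game ends at $\tau:=\min_j\tau_j$, and player $i$ minimises
\begin{equation}\label{payoff}
\cJ_i(\tau_1,\dots,\tau_N;x):=\EE_x\Big[e^{-r\tau}\big(G_i(X_\tau)\mathbf 1_{\{\tau_i=\tau\}}+L_i(X_\tau)\mathbf 1_{\{\tau_i>\tau\}}\big)\Big].
\end{equation}
We take $L_i<G_i$, so that everybody prefers someone else to stop.

Such games are usually solved by guessing a finite arrangement of thresholds, locating them by smooth fit and verifying the result. This leaves open whether any such guess can succeed in a given game, whether other equilibria are missed, and how many there are. We show that for generic costs the method finds \emph{every} Markov-perfect equilibrium, provided that players may also stop in local time at a threshold, and that the number of these equilibria is finite and odd.

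\subsection{Background and contribution}

The study of nonzero-sum stopping games through free boundaries goes back to Bensoussan and Friedman \cite{BF}. Our starting point is the work of De Angelis, Ferrari and Moriarty \cite{DFM}. They take $N=2$ and, with $\LL_X$ the generator of $X$, assume that the sets $\Gamma_i:=\{(\LL_X-r)G_i>0\}$ are two half-lines with disjoint closures. They obtain an equilibrium with two thresholds, algebraic equations for these, and sufficient conditions for uniqueness within that class. Related constructions are due to Attard \cite{At} and to Martyr and Moriarty \cite{MM}. The latter paper also finds equilibria with more thresholds and proves uniqueness results among Markovian strategies, again for costs of a prescribed shape.

For general costs randomisation is needed. Stopping in local time appears in \cite{EGL}, and D\'ecamps, Gensbittel and Mariotti \cite{DGM1} showed that Markovian randomised strategies correspond to measures on $\cI$ which may be infinite. Existence of a Markov-perfect equilibrium in this class was proved by the same authors \cite{DGM2} and by Christensen and Schultz \cite{CS}. The paper \cite{DGM2} also treats more than two players and gives a game with no pure Markov-perfect equilibrium. These proofs are topological and do not identify the measures.

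The closest structural result is in \cite{DGM1}. It concerns two asymmetric players whose sets $\Gamma_i$ are nested half-lines and for whom, in our notation, $(\LL_X-r)L_i\ge0$. In that model mixed equilibria use two intertwined sequences of atoms. Absolutely continuous stopping rates had been ruled out in a similar model in \cite{GKK}.

Here the sets $\Gamma_i$ may have any number of components and may overlap, there is no sign condition on $(\LL_X-r)L_i$, and $N$ is arbitrary. Generic oddness is classical for finite games \cite{Wi,Ha}, and generic finiteness is known for stochastic games with finitely many states and actions \cite{HL,DE}. We borrow transversality from that literature, and path following and the index from \cite{LH,Sh}. These tools need a finite-dimensional problem, and the main difficulty is to obtain one. A priori the players could alternate infinitely often near a point, like the optimal control in Fuller's problem \cite{Fu}. We exclude this by means of an energy which is nearly conserved along the state space and is non-negative wherever some player is willing to stop.

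\subsection{Outline of main results}

Theorem \ref{thm:structure} states that an equilibrium cuts $\cI$ into a locally finite family of intervals. On each of them nobody stops, or one player stops at once, or a group of players stops at explicit finite rates (\emph{attrition}). At each cut point at most one player has an atom.

Theorem \ref{thm:main} is the main result. For an open and dense set of costs there is no attrition, there are finitely many equilibria, and each solves a finite smooth-fit system $\Phi(\xi)=0$. Moreover
\[
\sum_{\text{equilibria}}\operatorname{sign}\det D\Phi(\xi)=1 .
\]
Corollary \ref{cor:unique} draws from this a criterion for uniqueness. Corollary \ref{cor:grid} shows that, for the same costs, every equilibrium is a limit of equilibria of discretised games. Whether this holds for all equilibria was asked in \cite{DGM2}.

\subsubsection{Conditions on the problem data}

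We use costs of class $C^4$ after the usual change of scale. For two players, Theorem \ref{thm:structure} further requires only that the zeros of $(\LL_X-r)G_i$ be simple. Theorem \ref{thm:main} keeps the disjointness of the $\Gamma_i$ from \cite{DFM}, but only near the endpoints of $\cI$. Remark \ref{rem:sharp} shows that this cannot be dropped. It also explains why, for $N\ge3$, the cost $L_i$ is not allowed to depend on which opponent stops. Deviations are unrestricted throughout, but the equilibria that we count are the Markovian ones.
\medskip

Section \ref{sec:setting} sets up the game and its analytic form. Sections \ref{sec:structure} and \ref{sec:generic} prove the two theorems. The Appendix contains the probabilistic verification and two auxiliary proofs.

\section{Setting}\label{sec:setting}

\subsection{The underlying diffusion}

Let $X$ solve $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ weakly in $\cI$, with $b$ and $\sigma>0$ continuous. Each endpoint is natural, exit-not-entrance or entrance-not-exit \cite[Ch.~2]{BS}. Nothing is paid if nobody stops before the lifetime of $X$, which may be infinite. Let $\psi_r$ and $\phi_r$ be the increasing and decreasing fundamental solutions of $\LL_Xf=rf$. We use a symmetric form of the transformation in \cite{DK}:
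\[
h:=\psi_r+\phi_r,\qquad F:=\psi_r/h,\qquad \hat H:=(H/h)\circ F^{-1}.
\]
The map $F$ increases from $\cI$ onto $(0,1)$, and $\hat H''\circ F$ has the sign of $(\LL_X-r)H$.

Put $Y_t:=F(X_t)$ and $D_t:=e^{-rt}h(X_t)$. Let $\ell^y$ be one half of the semimartingale local time of $Y$ at $y$, and let $A^\mu_t:=\int\ell^y_t\,\mu(dy)$. Both $D$ and $DY$ are local martingales. Hence, by the It\^o--Tanaka formula, if $f$ is a difference of convex functions then
\begin{equation}\label{ito}
e^{-A^\mu_t}D_tf(Y_t)-\int_0^te^{-A^\mu_s}D_s\,dA_s^{f''-f\mu}
\end{equation}
is a local martingale while $Y$ stays in an open interval on which $\mu$ is locally finite.

\subsection{Strategies and equilibria}

A \emph{Markov strategy} of player $i$ consists of a relatively closed set $P_i\subseteq(0,1)$ and a Radon measure $\mu_i$ on its complement. The player stops when $Y$ enters $P_i$ or when $A^{\mu_i}$ reaches a private, independent, unit exponential variable. This is the class used in \cite{DGM1,DGM2,CS}. We regard the pair as one measure $\mu_i$, infinite on every set meeting $P_i$, and write
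\[
\mu_{-i}:=\sum_{j\ne i}\mu_j,\qquad P_{-i}:=\bigcup_{j\ne i}P_j,\qquad P:=\bigcup_jP_j .
\]
The set $\cM$ of Markov strategies is compact and metrisable for the following convergence \cite{DGM2}: $\mu_i^n\to\mu_i$ if the convergence is vague off $P_i$ and $\mu_i^n(O)\to\infty$ for each open $O$ meeting $P_i$.

\begin{definition}
A profile $\mu\in\cM^N$ is a Markov-perfect equilibrium, or simply an \emph{equilibrium}, if for no $x\in\cI$ can a player lower \eqref{payoff} by switching to another, possibly randomised, stopping time.
\end{definition}

\subsection{Classes of stopping costs}

The next assumption is in force throughout.

\begin{ass}\label{ass}
The functions $\hG_i,\hL_i$ are bounded and of class $C^4$ on $(0,1)$, with $\hL_i<\hG_i$ and $\hG_i(0+)=\hG_i(1-)=0$.
\end{ass}

The smoothness holds, for instance, if $G_i,L_i\in C^4$ and $b,\sigma\in C^2$. For a set $K$ of at least two players and $k\in K$ we write
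\begin{equation}\label{notation}
\rho_i:=\hG_i'',\qquad \Delta_i:=\hG_i-\hL_i,\qquad \kappa_i:=\frac{\rho_i}{\Delta_i},\qquad m^K_k:=\frac1{|K|-1}\sum_{j\in K}\kappa_j-\kappa_k .
\end{equation}

\begin{definition}
The costs are \emph{non-degenerate} if every $\rho_i$ has only simple zeros and, whenever $|K|\ge3$, the product $\prod_{k\in K}m^K_k$ has only simple zeros in $\bigcap_{k\in K}\{\rho_k>0\}$.
\end{definition}

\begin{definition}
The costs are \emph{admissible} if, near each endpoint of $(0,1)$, one of the following holds:
\begin{itemize}
\item[(i)] all the $\rho_j$ are strictly negative;
\item[(ii)] one function $\rho_i$ is strictly positive, the others are strictly negative, and $|\hG_i'|\to\infty$ at that endpoint.
\end{itemize}
They are \emph{interior} if (i) holds at both endpoints.
\end{definition}

At a natural endpoint the slope condition in (ii) holds as soon as $(\LL_X-r)G_i$ stays away from zero (cf.\ \cite[Lemma 3.1]{DFM}). Thus the games of \cite[Section 3.1]{DFM} are admissible when their data are smooth.

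We give the costs the Whitney $C^4$ topology. A basic neighbourhood consists of the perturbations of $(\hG_i,\hL_i)_i$ whose derivatives of order $0,\dots,4$ are smaller in modulus than a given positive continuous function on $(0,1)$. Admissible costs form an open set.

\subsection{The equilibrium conditions}

Given bounded continuous functions $v_1,\dots,v_N$ on $(0,1)$, put $u_i:=\hG_i-v_i$ and call $\cC_i:=\{u_i=0\}$ the \emph{contact set} of player $i$. We call $(\mu,v)$ a \emph{solution} if, for every $i$,
\begin{itemize}
\item[(E1)] $u_i\ge0$ and $\mu_i$ is carried by $\cC_i$ (in particular $P_i\subseteq\cC_i$);
\item[(E2)] $v_i=\hL_i$ on $P_{-i}$;
\item[(E3)] $v_i''=(v_i-\hL_i)\mu_{-i}+\nu_i$ off $P_{-i}$, for a Radon measure $\nu_i\ge0$ carried by $P_i$.
\end{itemize}
The boundary condition is
\begin{itemize}
\item[(E4)] $v_i$ tends to $0$ at each endpoint near which $\mu_{-i}$ vanishes.
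\end{itemize}
In terms of $u_i$, condition (E3) reads
\begin{equation}\label{ueq}
u_i''=\rho_i-(\Delta_i-u_i)\mu_{-i}-\nu_i .
\end{equation}

\begin{prop}\label{prop:equiv}
If $\mu$ is an equilibrium and $v_i$ is the transform $\hat\cJ_i$ of its payoff, then (E1)--(E4) hold. For admissible costs, every solution satisfying (E4) arises in this way.
\end{prop}

The proof is in Appendix \ref{app:equiv}. It applies equally to the tie-breaking rule of \cite{DFM}.

\begin{lemma}\label{lem:contact}
Let $(\mu,v)$ be a solution.
\begin{itemize}
\item[(i)] If $z\in\cC_i$, then $u_i'(z\pm)=0$ and $\mu_{-i}(\{z\})=0$.
\item[(ii)] $\cC_i$ does not meet the closure of any open interval on which $\rho_i<0$. In particular $\rho_i>0$ on $\cC_i$ if the zeros of $\rho_i$ are simple.
\item[(iii)] Let $O$ be an open interval on which $\rho_i>0$ and $\mu_{-i}=0$. Then $\cC_i\cap O$ is empty, a point, or an interval contained in $P_i$.
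\end{itemize}
\end{lemma}
\begin{proof}
Near $z\in\cC_i$ we have $u_i<\Delta_i$. So there are no points of $P_{-i}$ there, and \eqref{ueq} gives $u_i''\le\rho_i$. Hence $u_i'(z+)\le u_i'(z-)$. Since $z$ is a minimum, both derivatives vanish and $u_i''$ has no atom at $z$, which proves (i). If $\rho_i<0$ on one side of $z$, then $u_i<0$ on that side, which proves (ii).

In (iii), $u_i$ is strictly convex on each component of $O\setminus\cC_i$, so it cannot vanish at both ends of one. Thus $\cC_i\cap O$ is connected. In its interior $\nu_i=\rho_i\,dy$, so this interior lies in the closed set $P_i$.
\end{proof}

The next two lemmas are proved in Appendix \ref{app:lemmas}. Solutions are said to converge if $\mu$ converges in $\cM^N$ and $v$ converges locally uniformly.

\begin{lemma}\label{lem:ends}
Fix admissible costs and a bound on $|v|$. There is $\eps>0$ such that every solution satisfying (E4) has $(0,\eps]\subseteq P_i$ if $\rho_i>0$ near $0$, and $(0,\eps]\cap\cC_i=\emptyset$ otherwise. The same holds at $1$, and the same $\eps$ serves for all nearby costs.
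\end{lemma}

\begin{lemma}\label{lem:compact}
Let a sequence of costs converge in $C^4_{loc}(0,1)$ to costs satisfying Assumption \ref{ass}. Any corresponding sequence of solutions with uniformly bounded $v$ has a subsequence converging to a solution for the limit costs.
\end{lemma}

\section{The structure of equilibria}\label{sec:structure}

We first show that if several players have contact points accumulating at the same point from the same side, then they are all in contact on a whole interval.

\begin{prop}\label{prop:key}
Let the costs be non-degenerate, let $(\mu,v)$ be a solution and let $z\in(0,1)$. Let $K$ be the set of players $i$ for which $\cC_i\cap(z,1)$ accumulates at $z$. Then there is $\eta>0$ such that $[z,z+\eta]\subseteq\cC_i$ for all $i\in K$. The analogous statement holds to the left of $z$.
\end{prop}
\begin{proof}
Translate so that $z=0$. By Lemma \ref{lem:contact}(ii), $\kappa_i(0)>0$ for $i\in K$. On some interval $(0,\eta]$ the players outside $K$ have no contact, and so no mass. If $|K|=1$ the claim follows from Lemma \ref{lem:contact}(iii). Let $n:=|K|\ge2$. Then $0\notin P$ by (E2), so near $0$ all the measures are finite and $\nu_i=0$. Below, vectors are indexed by $K$, the letter $C$ denotes constants, and $\eta$ is reduced when needed.

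\step{Step 1 (Normal form)} Put
\[
w_i:=\log\frac{\Delta_i}{\Delta_i-u_i}\ge0,\qquad p_i:=w_i' .
\]
The function $p_i$ has bounded variation, and $w_i=p_i(\cdot\pm)=0$ on $\cC_i$. Since $q:=\Delta_i-u_i$ satisfies $q''=q\mu_{-i}-\hL_i''$, on both sides of $0$ we have
\begin{equation}\label{weq}
w_i''=\kappa_i+R_i-\mu_{-i},\qquad R_i:=\frac{\hL_i''}{\Delta_i}(e^{w_i}-1)-2\frac{\Delta_i'}{\Delta_i}p_i+p_i^2 .
\end{equation}
In particular $|R_i|\le C(w_i+|p_i|)$ and $w_i''\le C$. Hence $0\le w_i(y)+p_i(y\pm)\delta+C\delta^2/2$ for small $y$ and $\delta$. Enlarging $C$ and taking $\delta=-p_i(y\pm)/C$ gives Glaeser's inequality \cite{Gl},
\begin{equation}\label{glaeser}
p_i(y\pm)^2\le2Cw_i(y).
\end{equation}

Let $\cC:=[0,\eta]\cap\bigcup_{i\in K}\cC_i$. We may assume $\eta\in\cC$, and we call the components of $[0,\eta]\setminus\cC$ \emph{gaps}. As $R_i\to0$ at $0$ and $\kappa_i(0)>0$, every $w_i$ is convex on every gap.

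The $n\times n$ matrix $\mathbf 1\mathbf 1^\top-I$ has inverse $B:=\frac1{n-1}\mathbf 1\mathbf 1^\top-I$, and $B\kappa=m:=(m_k^K)_{k\in K}$. So on $(0,\eta)$ equation \eqref{weq} becomes
\begin{equation}\label{Beq}
(Bw)''=m+BR-\mu .
\end{equation}
At $y\in\cC_k$ we have $(Bw)_k(y)\ge0$. Integrating \eqref{Beq} twice therefore yields
\begin{equation}\label{sign}
0\le\int_0^y(y-s)\big(m_k+(BR)_k\big)(s)\,ds,\qquad y\in\cC_k\cap(0,\eta].
\end{equation}
Letting $y\downarrow0$ we find $m_k(0)\ge0$ for all $k\in K$. Put $K':=\{j\in K:m_j(0)>0\}$. If $n=2$ the entries of $m$ are those of $\kappa$ interchanged, so $K'=K$. By non-degeneracy only two cases remain:
\begin{itemize}
\item[(A)] $K'=K$;
\item[(B)] $n\ge3$, $K'=K\setminus\{k\}$ and $m_k(y)=cy+O(y^2)$ with $c\ne0$.
\end{itemize}

\step{Step 2 (The energy)} Define
\[
Q:=\tfrac12\,p\cdot Bp,\qquad E:=\sum_{j\in K'}m_jw_j-Q,\qquad M(y):=\sup_{[0,y]}\Big(|p|^2+\sum_{j\in K'}w_j\Big),
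\]
where the supremum includes both one-sided values of $p$. Let $\bar p$ be the mean of these two values. The product rule for functions of bounded variation and \eqref{Beq} give
\[
dQ=\bar p\cdot B\,dp=p\cdot(m+BR)\,dy-\sum_{i\in K}\bar p_i\,d\mu_i .
\]
The last sum is zero, because $\mu_i$ is carried by $\cC_i$, where $\bar p_i=0$. So $E$ is absolutely continuous whatever the measures $\mu_i$ are, and $E(0)=0$.

Let $T:=0$ in case (A) and $T(y):=-\int_0^ym_kp_k\,ds$ in case (B). Then
\[
E'=T'+\sum_{j\in K'}m_j'w_j-p\cdot BR .
\]
On $[0,y]$ we have $|w|\le y\sqrt{M(y)}$, hence $|R|\le C\sqrt{M(y)}$. It follows that
\begin{equation}\label{cons}
|E(y)-T(y)|\le CyM(y).
\end{equation}

The quadratic form defining $Q$ is indefinite. At a point of $\cC_i$, however, $p_i=0$ and so
\[
-Q=\frac1{2(n-1)}\sum_{\substack{j<l\\ j,l\in K\setminus\{i\}}}(p_j-p_l)^2\ge0 .
\]
Thus on $\cC$ we have $E\ge0$, and by \eqref{glaeser} also $w_j+p_j^2\le CE$ for $j\in K'$. In case (B) we have $p_k^2\le CE$ on $\cC$ as well. Indeed, either $i=k$ and $p_k=0$, or there is $j\in K\setminus\{i,k\}$ and $p_k^2\le2p_j^2+2(p_k-p_j)^2$.

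On a gap each $w_j$ is convex and each $p_j$ is monotone, so both are controlled by their values at the ends. Therefore $M(y)\le C\max_{\cC\cap[0,y]}E$ for $y\in\cC$. We insert \eqref{cons} and absorb the term $CyM(y)$ to obtain
\begin{equation}\label{Mbound}
M(y)\le C\sup_{[0,y]}|T|\qquad\text{for small }y\in\cC .
\end{equation}
In case (A) this gives $M(y)=0$, which is the claim.

\step{Step 3 (Case (B))} Since $|T|\le Cy^2\sqrt{M(y)}$ on $[0,y]$, the bound \eqref{Mbound} gives $M(y)\le Cy^4$. Thus $|R|\le Cy^2$ on $[0,y]$ for small $y\in\cC$. Now \eqref{sign} reads $0\le cy^3/6+O(y^4)$, so $c>0$.

Fix a small $y\in\cC\setminus\{0\}$ and let $\gamma:=\sup_{0<s\le y}w_k(s)/s<\infty$. Integration by parts gives
\[
T(s)=-m_k(s)w_k(s)+\int_0^sm_k'w_k .
\]
Hence $|T(s)|\le C\gamma s^2$ on $[0,y]$, and $M(s)\le C\gamma s^2$ on $\cC\cap[0,y]$ by \eqref{Mbound}. For $s\in\cC\cap(0,y]$, the inequality $E(s)\ge0$ and \eqref{cons} then give
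\[
m_k(s)w_k(s)\le\int_0^sm_k'w_k+CsM(s)\le\Big(\frac c2+Cs\Big)\gamma s^2 .
\]
So $w_k(s)\le\frac34\gamma s$ on $\cC\cap[0,y]$ if $y$ is small. By convexity on the gaps this holds on all of $[0,y]$. Therefore $\gamma=0$ and $M(y)=0$.
\end{proof}

\begin{theorem}[\textbf{Structure of equilibria}]\label{thm:structure}
Let the costs be non-degenerate. In any equilibrium, and more generally in any solution, the boundary points of the contact sets do not accumulate in $(0,1)$. On each interval between these points exactly one of the following holds:
\begin{itemize}
\item[(i)] no player is in contact and nobody stops;
\item[(ii)] exactly one player is in contact, and that player stops at once;
\item[(iii)] a set $K$ of at least two players is in contact, $\mu_k=m^K_k\,dy$ for $k\in K$, and the others do not stop.
\end{itemize}
A boundary point carries mass only if exactly one player is in contact there.
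\end{theorem}
\begin{proof}
By Proposition \ref{prop:key}, every point has punctured one-sided neighbourhoods on which each $\cC_i$ is either full or empty. This proves the first claim. Between boundary points the set $K$ of players in contact is constant. If $|K|\le1$ we use (E1) and Lemma \ref{lem:contact}. If $|K|\ge2$, the interval misses $P$ and \eqref{ueq} gives $\mu_{-i}=\kappa_i\,dy$ for $i\in K$. Applying $B$ gives (iii). The last claim follows from (E1) and Lemma \ref{lem:contact}(i).
\end{proof}

\section{Equilibria for generic costs}\label{sec:generic}

\subsection{The smooth-fit system and the main theorem}

A profile is \emph{of threshold type} if it is made of finitely many disjoint \emph{blocks}, each owned by one player. A block is one of the following:
\begin{itemize}
\item a relatively closed interval with endpoints $a<b$, on which its owner stops at once;
\item a point $z$, at which its owner has an atom of mass $\theta/(1-\theta)$, with \emph{weight} $\theta\in(0,1)$.
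\end{itemize}
Fix the order, kinds and owners of the blocks. Let $\xi\in\RR^d$ list the pairs $(a,b)$ and $(z,\theta)$, omitting endpoints equal to $0$ or $1$.

Let $V_i$ be the continuous function which equals $\hG_i$ on the blocks of player $i$, equals $\hL_i$ on the intervals of the others, is affine between blocks, vanishes at an endpoint not reached by a block, and satisfies
\begin{equation}\label{kink}
(1-\theta)\big(V_i'(z+)-V_i'(z-)\big)=\theta\big(V_i(z)-\hL_i(z)\big)
\end{equation}
at each atom of another player. By the maximum principle this linear system has a unique solution for all weights in $[0,1]$. Put $U_i:=\hG_i-V_i$. Let $\Phi(\xi)\in\RR^d$ list, in the same order as $\xi$ and with the same omissions, the pairs
\begin{equation}\label{Phi}
\big(U_i'(a-),\,U_i'(b+)\big)\qquad\text{and}\qquad\big(U_i'(z-),\,U_i'(z+)\big),
\end{equation}
where $i$ owns the block.

The entries of $\Phi$ are rational in $\xi$ and in the values of $\hG_i,\hG_i',\hL_i$ at the thresholds. For two blocks $(0,y_1]$ and $[y_2,1)$ with different owners, $\Phi=0$ is equivalent to the system in \cite[Theorem 3.2]{DFM}. For admissible costs, Proposition \ref{prop:equiv} shows that a root of $\Phi$ is an equilibrium exactly when $U_i\ge0$ everywhere and $\rho_i\ge0$ on $P_i$, for all $i$.

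\begin{definition}
An equilibrium is \emph{regular} if it is of threshold type, each $\cC_i$ is the union of the blocks of player $i$, $\rho_i>0$ on $\cC_i$, and $\det D\Phi(\xi)\ne0$. Its \emph{index} is the sign of this determinant, taken to be $+1$ if $d=0$. We denote by $\cR$ the set of admissible costs all of whose equilibria are regular.
\end{definition}

\begin{theorem}[\textbf{Generic finiteness and index formula}]\label{thm:main}
The set $\cR$ is open and dense among admissible costs. For costs in $\cR$ there are finitely many equilibria and their indices add up to $1$. In particular their number is odd. This number is locally constant on $\cR$, and the thresholds and weights depend continuously on the costs.
\end{theorem}

The proof deforms the boundary condition. For interior costs and $\lambda\ge0$, a \emph{$\lambda$-solution} is a solution with
\[
v_i(0+)=-\lambda,\qquad v_i(1-)=0,\qquad i=1,\dots,N .
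\]
Equilibria are the $0$-solutions. Imposing $V_i(0)=-\lambda$ above, we obtain a map $\Phi(\xi,\lambda)$.

\subsection{Local coordinates}

As $\lambda$ varies, an atom may disappear or open into an interval. To follow this we let the weight of an isolated contact point $z$ of player $i$ range over $\RR$:
\begin{itemize}
\item $\theta<0$ means that nobody stops at $z$, and in defining $V_i$ we impose $U_i(z)=-\theta$;
\item $0\le\theta\le1$ means $U_i(z)=0$ and $\mu_i(\{z\})=\theta/(1-\theta)\in[0,\infty]$;
\item $\theta>1$ means that player $i$ owns the block $[z,z+\theta-1]$.
\end{itemize}
With \eqref{Phi}, this extends $\Phi$ continuously across $\theta=0$ and $\theta=1$. On each closed side of these values it is the restriction of a $C^1$ map.

\begin{lemma}\label{lem:local}
Consider an equilibrium for admissible costs, or a $\lambda$-solution for interior costs. Suppose that its contact sets are pairwise disjoint, have finitely many components, and satisfy $\rho_i>0$ on $\cC_i$. Let $\xi^*$ be its coordinates. For nearby costs and nearby $\lambda$, the equilibria (or $\lambda$-solutions) close to the given one correspond homeomorphically to the roots of $\Phi$ close to $\xi^*$.
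\end{lemma}
\begin{proof}
Enclose the components in disjoint open intervals $O$, so small that in each of them $\rho_i>0$ for the owner $i$ and $u_j>0$ for $j\ne i$, up to the boundary of $O$ in $(0,1)$. In a nearby solution contact occurs only in these intervals and only for their owners. On compact sets this follows from uniform convergence, and near $0$ and $1$ from Lemma \ref{lem:contact}(ii). By Lemma \ref{lem:contact}(iii), the contact set in $O$ is empty, a point, or an interval in $P_i$.

Convergence of $v$ and $\mu$ now shows that an interval persists as an interval with nearby endpoints, and that an isolated contact persists with nearby coordinates $(z,\theta)$. If the contact is lost, which requires the original weight to be $0$, we take for $z$ the minimum point of the strictly convex function $u_i$ on $O$. By Lemma \ref{lem:contact}(i) we obtain a root of $\Phi$ near $\xi^*$.

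Conversely, take a root near $\xi^*$. In an interval $O$ owned by $i$, the function $U_i$ is non-negative with zero slope at the thresholds, and $U_i''=\rho_i>0$ off the block. So $U_i\ge0$ on $O$. Elsewhere $U_i>0$. On compact sets this follows from continuity, and near an endpoint either $U_i=\Delta_i$ or $U_i$ is concave with a non-negative limit. The remaining conditions hold by construction, with $\nu_i=\mathbf 1_{P_i}\rho_i\,dy$. The resulting solution depends continuously on the root.
\end{proof}

\subsection{Transversality}

We use the following form of the Sard--Smale theorem \cite{Sm}. Let $\Psi$ be a $C^2$ map into $\RR^e$, defined on an open subset of $\mathbb B\times\RR^{d'}$, where $\mathbb B$ is a separable Banach space and $d'\le e+1$. If $0$ is a regular value of $\Psi$, then it is a regular value of $\Psi(\beta,\cdot)$ for all $\beta$ in a residual subset of $\mathbb B$.

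\begin{prop}\label{prop:trans}
Interior costs have arbitrarily small, compactly supported perturbations which are non-degenerate and for which every $\lambda$-solution, $\lambda\ge0$, has pairwise disjoint contact sets and is of one of two kinds.
\begin{itemize}
\item[(i)] No isolated contact has weight $0$ or $1$. Then $D_{(\xi,\lambda)}\Phi$ has rank $d$, and $D_\xi\Phi$ is invertible if $\lambda=0$.
\item[(ii)] Exactly one isolated contact has weight $\theta\in\{0,1\}$. Then $\lambda>0$, and the Jacobian of $\Phi$ with respect to $\lambda$ and all coordinates other than this $\theta$ is invertible.
\end{itemize}
\end{prop}
\begin{proof}
Choose a compact interval $J\subset(0,1)$ such that all the $\rho_i$ are negative off its interior. All contact occurs in this interior and every $v_i$ is affine on both sides of $J$. So only the restriction of the costs to $J$ matters. We work in a small ball of $\mathbb B:=C^4(J)^{2N}$ around the given costs. Small perturbations on $J$ extend to small perturbations supported in a fixed, slightly larger interval.

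\step{Step 1 (Non-degeneracy)} This is an open condition in $\mathbb B$. Add to both $\hG_i$ and $\hL_i$ a function with second derivative $c_i\Delta_i$, where $c\in\RR^N$. This adds $c_i$ to $\kappa_i$ and translates $m^K$ by an invertible linear image of $(c_k)_{k\in K}$. The critical values of a $C^1$ function of one variable form a null set, and so does a $C^1$ curve in the plane. Hence almost every small $c$ gives non-degenerate costs.

\step{Step 2 (Counting equations)} Take a $\lambda$-solution for non-degenerate costs. By Theorem \ref{thm:structure} the contact sets have finitely many boundary points $z_1<\dots<z_q$. Let $S_l$ be the set of players in contact at $z_l$, and let $K_{l-1},K_l\subseteq S_l$ be the sets in contact just to its left and right. If $|S_l|=1$ and $K_{l-1}=K_l=\emptyset$, then $z_l$ has a weight. The \emph{pattern} of the solution records all these sets, and whether each weight is $0$, $1$ or in between. There are countably many patterns.

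Fix a pattern. Its unknowns are the points $z_l$ and the weights in $(0,1)$. By Theorem \ref{thm:structure} they determine $\mu$. Call a component of $(0,1)\setminus(\cC_i\cup P_{-i})$ a \emph{free interval} of player $i$. On it let $U_i$ solve
\begin{equation}\label{dirichlet}
U_i''=\rho_i-(\Delta_i-U_i)\mu_{-i},
\end{equation}
with boundary value $0$ on $\cC_i$, $\Delta_i$ on $P_{-i}$, $\lambda$ at $0$, and $0$ at $1$. At an actual solution $\mu_{-i}\ge0$, so this problem is uniquely solvable and $U_i=u_i$. We work on the open set of costs, unknowns and $\lambda\in\RR$ where all these problems are uniquely solvable.

Let $\Psi$ list the one-sided derivatives of the $U_i$ at those ends of free intervals which lie in $\cC_i$. It vanishes at solutions, by Lemma \ref{lem:contact}(i). It is $C^2$ jointly in all its arguments, since it is obtained by joining, at the points $z_l$, solutions of linear equations with $C^2$ coefficients. If the contact sets are disjoint, $\Psi$ is $\Phi$ with the weights $0$ and $1$ frozen.

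The point $z_l$ contributes $2|S_l|-|K_{l-1}|-|K_l|\ge1$ equations. It contributes one unknown, unless it has a weight in $(0,1)$, in which case there are two unknowns and two equations. So the \emph{excess} of equations over unknowns is non-negative at every $z_l$. It is $0$ at an end of a stopping interval and $1$ at a contact of weight $0$ or $1$.

Now suppose two contact sets meet. Consider a component of the set where at least two players are in contact. It misses $P$, so by Theorem \ref{thm:structure} nobody is in contact immediately outside it. If it is an interval, each of its two ends contributes at least $|S_l|\ge2$ equations and one unknown. If it is a point, it contributes at least four equations and one unknown. In both cases the total excess is at least $2$.

\step{Step 3 (Perturbing the equations independently)} Let $(\alpha,\beta)$ be a free interval of player $i$, and let $g$ be smooth with compact support in the interior of $(\alpha,\beta)\cap J$. Add to both $\hG_i$ and $\hL_i$ the function $f$ with $f''=g$ and $f(0)=f(1)=0$, restricted to $J$. This leaves $\Delta_i$ unchanged, and it leaves $\rho_i$ unchanged on $\cC_i$. So it does not change the measures attached to given values of the unknowns.

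Therefore only $U_i$ changes, and only on $(\alpha,\beta)$. By Green's identity the increments of $U_i'(\alpha+)$ and $U_i'(\beta-)$ are
\[
-\int g\varphi_\alpha\,dy\qquad\text{and}\qquad\int g\varphi_\beta\,dy .
\]
Here $\varphi_\alpha,\varphi_\beta$ solve $\varphi''=\varphi\mu_{-i}$ with boundary values $(1,0)$ and $(0,1)$. They are linearly independent on every subinterval, so the two increments can be chosen freely. Each entry of $\Psi$ belongs to exactly one free interval of one player. Hence the derivative of $\Psi$ with respect to the costs is onto.

\step{Step 4 (Conclusion)} Apply the Sard--Smale theorem to every pattern, once with $\lambda$ as a variable and once with $\lambda=0$. Intersect the resulting residual sets with the open dense set of Step 1. For costs in this intersection, patterns of excess at least $2$ have no roots. Patterns of excess $1$ have no roots with $\lambda=0$, and their other roots are non-singular when $\lambda$ is counted as an unknown. This is (ii). Patterns of excess $0$ give (i).
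\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove stability. We then obtain the index formula for the costs of Proposition \ref{prop:trans}, and finally pass to all admissible costs.

\step{Step 1 (Finiteness and openness)} Since $D$ is a supermartingale, equilibrium payoffs satisfy $|v_i|\le\max(\|\hG_i\|_\infty,\|\hL_i\|_\infty)$. By Lemma \ref{lem:ends}, condition (E4) passes to the limit in Lemma \ref{lem:compact}. So the set of equilibria is compact, and all equilibria for nearby costs are close to it.

Let the costs be in $\cR$. By Lemma \ref{lem:local} and the implicit function theorem, each equilibrium is isolated and has a unique continuation to nearby costs. This continuation is continuous, regular and of the same index. Hence there are finitely many equilibria, $\cR$ is open, and both the number of equilibria and the sum of their indices are locally constant on $\cR$.

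It remains to show that the costs in $\cR$ with index sum $1$ are dense among admissible costs.

\step{Step 2 (A curve of solutions)} Take interior costs with the properties in Proposition \ref{prop:trans}. They belong to $\cR$, by that proposition and Lemma \ref{lem:contact}(ii). Let $J$ be as in its proof.

Suppose a $\lambda$-solution has a leftmost contact point $z\in J$, belonging to player $i$. Then $v_i$ is affine on $(0,z)$ and tangent to $\hG_i$ at $z$, so $\lambda=z\hG_i'(z)-\hG_i(z)$. This is impossible for large $\lambda$. So for large $\lambda$ the only $\lambda$-solution is $\mu=0$, $v_i(y)=-\lambda(1-y)$, which does satisfy $u_i>0$. Fix $\bar\lambda$ in the interior of this range and let
\[
\cZ:=\{(\lambda,\mu,v):0\le\lambda\le\bar\lambda,\ (\mu,v)\text{ is a $\lambda$-solution}\}.
\]
Since $v_i$ is concave where $v_i<\hL_i$, we have $\min(-\bar\lambda,\inf\hL_i)\le v_i\le\hG_i$ on $\cZ$. The functions $v_i$ are affine off $J$, so their boundary values pass to limits. By Lemma \ref{lem:compact}, $\cZ$ is compact.

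By Lemma \ref{lem:local}, $\cZ$ is locally the zero set of $\Phi(\xi,\lambda)$. Near a point of kind (i) this set is a $C^1$ arc. Near a point of kind (ii), the implicit function theorem gives one half-arc parametrised by $\theta$ on each side of the critical weight. At $\lambda=0$ and $\lambda=\bar\lambda$ the arcs are parametrised by $\lambda$. Thus $\cZ$ is a compact one-dimensional manifold. Its boundary consists of the equilibria and of one point at $\lambda=\bar\lambda$.

\step{Step 3 (Orientation)} At points of kind (i), orient $\cZ$ by the vector of signed maximal minors of $D_{(\xi,\lambda)}\Phi$. This is a non-zero tangent vector. We fix its sign so that its $\lambda$-component is $\det D_\xi\Phi$.

Near a point of kind (ii) apply the same rule in the extended coordinates. The $\theta$-component of the tangent is then, up to a fixed sign, the minor which omits the $\theta$-column. At the junction this minor is non-zero and is the same for both sides. So the two half-arcs are oriented coherently.

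We must check that the extended coordinates induce the original orientation. For $0<\theta<1$ the coordinates are identical. For $\theta>1$ the change $(z,\theta)\mapsto(a,b)=(z,z+\theta-1)$ has determinant $1$. For $\theta<0$ there are two additional unknowns and two additional equations, and at a root
\[
\frac{\partial\big(U_i'(z-),U_i'(z+)\big)}{\partial(z,\theta)}=\begin{pmatrix}\rho_i(z)&-\varphi_-'(z-)\\ \rho_i(z)&-\varphi_+'(z+)\end{pmatrix}.
\]
Here $\varphi_-$ and $\varphi_+$ solve $\varphi''=\varphi\mu_{-i}$ to the left and right of $z$. They equal $1$ at $z$ and vanish at the ends of the free interval containing $z$. The first column has this form because $U_i'(z\pm)=0$, so that moving $z$ does not change $U_i$ to first order.

Both $\varphi_\pm$ are non-negative and convex. Hence $\varphi_-'(z-)>0>\varphi_+'(z+)$, and the matrix has positive determinant. Solving the two additional equations for $(z,\theta)$ leaves the map $\Phi$ of the profile without this point. By the Schur complement formula, its signed maximal minors are positive multiples of the corresponding extended ones.

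Hence $\cZ$ is oriented. Each component which is not a circle has one starting point and one end point. The point at $\bar\lambda$ is an end point, since $d=0$ there. An equilibrium is a starting point if its index is $+1$ and an end point if its index is $-1$. So the indices add up to $1$.

\step{Step 4 (Admissible costs)} Suppose that $\rho_i>0$ and $\rho_j<0$, $j\ne i$, on $(0,\delta]$. Take $\eps<\delta$ as in the proof of Lemma \ref{lem:ends}, for a bound on $|v|$ exceeding the sup norms of all the costs by $1$. Raise $\hG_i$ slightly on $(0,\eps/2)$ to a $C^4$ function $\tilde G_i$ with $\tilde G_i(0+)=0$, whose second derivative is negative near $0$ and has a single, simple zero in $(0,\delta]$. Do the same at $1$ if necessary. The modified costs are interior.

In an equilibrium of either game, $v_i$ is convex on $(0,\delta)$ and affine off the contact set. So it is the greatest convex minorant of the stopping cost with end values $0$ and $v_i(\delta)$. By the choice of $\eps$, this minorant touches $\hG_i$ on $(0,\eps]$. Since $\tilde G_i\ge\hG_i$, the corresponding minorant of $\tilde G_i$ touches it on $[\eps/2,\eps]$. Thus in the modified game $P_i\cap(0,\eps]=[a,\eps]$, where $a$ is the point at which a line through the origin is tangent to $\tilde G_i$ from below.

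Replacing $(0,\eps]$ by $[a,\eps]$ is therefore a bijection between the equilibria of the two games. Note that $u_j>0$ on $(0,a)$ for $j\ne i$, by concavity of $\hG_j$. The modified smooth-fit system has one more unknown, $a$, and one more equation. That equation involves only $a$ and has derivative $\tilde G_i''(a)>0$. So the bijection preserves regularity and index.

Let $f$ be a small perturbation of the modified costs given by Proposition \ref{prop:trans}, and add the same $f$ to the original costs. The two perturbed games are again related as above. By Steps 2 and 3, the perturbed original costs lie in $\cR$ and have index sum $1$.
\end{proof}

\subsection{Consequences and limitations}

The arc of $\cZ$ which ends at the trivial solution starts at an equilibrium of index $+1$. Following it backwards therefore finds an equilibrium with no guess about the arrangement of its blocks. The index formula also gives the next result at once.

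\begin{coroll}[\textbf{Uniqueness}]\label{cor:unique}
For costs in $\cR$, the number of equilibria is $1+2n_-$, where $n_-$ is the number of equilibria with $\det D\Phi<0$. The equilibrium is unique if and only if $\det D\Phi>0$ at every equilibrium.
\end{coroll}

For the two-threshold equilibria of \cite{DFM} one finds $\det D\Phi=\rho_1(y_1)\rho_2(y_2)(1-s_1s_2)$, where $s_1,s_2$ are the slopes of the best-reply maps. The hypotheses of the uniqueness theorem in \cite{DFM} force $s_1s_2<0$.

\begin{coroll}[\textbf{Discretisation}]\label{cor:grid}
For costs in $\cR$, every equilibrium is a limit in $\cM^N$ of equilibria of games in which stopping is allowed only on a finite grid.
\end{coroll}
\begin{proof}
Take increasing finite grids $\Pi_n$ which contain the thresholds and have dense union. Keep the atoms and replace $P_i$ by $P_i\cap\Pi_n$. These profiles converge to the given one. Interpolate $v_i$ linearly between grid points, with value $0$ at $0$ and $1$. Since $v_i$ is convex near $P_i$, the interpolants satisfy (E2)--(E4), and they satisfy (E1) on the grid. The verification in Appendix \ref{app:equiv} uses $u_i\ge0$ only where stopping is allowed, so it applies.
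\end{proof}

\begin{remark}\label{rem:sharp}
1. Theorem \ref{thm:main} needs a condition at the endpoints. Let $N=2$ and $\rho_1,\rho_2>0$ on all of $(0,1)$, which is an open condition. Then $\mu_1=\kappa_2\,dy$, $\mu_2=\kappa_1\,dy$, $v_i=\hG_i$ is an equilibrium, by the argument of Appendix \ref{app:equiv}. It is not of threshold type.

2. Proposition \ref{prop:key} fails if $L_i$ may depend on who stops. Equation \eqref{ueq} then becomes $u_i''=\rho_i-\sum_{j\ne i}(\Delta_{ij}-u_i)\mu_j$ off $P$. Take three players, indexed modulo $3$. In a coordinate $y$ centred at an interior point let
\[
\rho_i=1,\qquad\Delta_{i,i+1}=\tfrac{19}{144}+\tfrac{y^2}{18},\qquad\Delta_{i,i+2}=\tfrac{209}{216}+\tfrac{y^2}{8}.
\]
Let player $k$ place mass $y_k$ at $\pm y_k$, where $y_k:=(3/2)^k$, $k\in\mathbb Z$. Direct integration shows that the solution with $u_k(y_k)=u_k'(y_k)=0$ is positive on $(y_k,y_{k+3})$ and has a double zero at $y_{k+3}$. Extending evenly, the local equilibrium conditions hold near $0$, with infinitely many isolated thresholds.
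\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:equiv}}\label{app:equiv}

\step{Step 1 (Necessity)} The functions $v_i$ are bounded because $D$ is a supermartingale. The sets $P_i$ are disjoint: at a common point, a player who pays $G_i$ would pay $L_i$ by not stopping. Hence $v_i=\hG_i$ on $P_i$, (E2) holds, and ties have probability zero. Deviating to immediate stopping gives $u_i\ge0$.

On a compact interval disjoint from $P$, solve the linear equation
\begin{equation}\label{FK}
f''=(f-\hL_i)\mu_{-i}+(f-\hG_i)\mu_i
\end{equation}
with the boundary values of $v_i$. By \eqref{ito} and the strong Markov property, $f=v_i$. So $v_i$ is continuous and solves \eqref{FK} off $P$.

Let the starting point tend to $z\in P_j$. The time needed to reach $z$ tends to zero in probability, and $\mu_{-j}$ is finite near $z$. So with probability tending to one the game is ended quickly, near $z$, by player $j$ alone. Since $\EE_x[D_\tau]\le h(x)$, the remaining event contributes nothing in the limit. Thus $v_i$ is continuous at $z$.

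Now let $[a,b]$ be disjoint from $P_{-i}$. Player $i$ may wait until $Y$ leaves $(a,b)$ and then resume $\mu_i$. The resulting cost $f$ solves $f''=(f-\hL_i)\mu_{-i}$, equals $v_i$ at $a$ and $b$, and satisfies $f\ge v_i$. Let $H''=(v_i-\hL_i)\mu_{-i}$. Then $f-H$ is convex, so $v_i-H$ lies below its chord on $[a,b]$. As $[a,b]$ is arbitrary, $\nu_i:=(v_i-H)''\ge0$.

Off $P$, equation \eqref{FK} gives $\nu_i=-u_i\mu_i\le0$. So both sides vanish there, which proves (E1) and (E3). Finally, if $\mu_{-i}$ vanishes on $(0,\delta)$, then $|v_i(y)|\le\sup_{(0,\delta)}|\hG_i|+\|v_i\|_\infty\,y/\delta$ for $y<\delta$. Letting $y\downarrow0$ and then $\delta\downarrow0$ gives (E4) at $0$. The endpoint $1$ is symmetric.

\step{Step 2 (Sufficiency)} There is nothing to prove for player $i$ when $Y_0\in P_{-i}$. Otherwise let $\zeta$ be the entrance time of $P_{-i}$ and put $A:=A^{\mu_{-i}}$. By \eqref{ito} and (E3),
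\[
e^{-A_t}D_tv_i(Y_t)+\int_0^te^{-A_s}D_s\hL_i(Y_s)\,dA_s
\]
is a local submartingale before $\zeta$. Stop it at $\tau_i\wedge\zeta\wedge\zeta_n$, where $\tau_i$ is any deviation and $\zeta_n$ is the exit time of $Y$ from $(1/n,1-1/n)$. The stopped process is bounded.

Use $v_i\le\hG_i$ at $\tau_i$ and $v_i=\hL_i$ at $\zeta$. It follows that $h(x)v_i(F(x))$ is at most the expected cost paid up to time $\zeta_n$, plus
\[
\EE_x\big[D_{\zeta_n}|v_i(Y_{\zeta_n})|\mathbf 1_{\{\zeta_n<\zeta\}}\big].
\]
By Lemma \ref{lem:ends}, $\mu_{-i}$ vanishes near any endpoint which $Y$ can approach before $\zeta$. So this term tends to zero by (E4). Dominated convergence gives $h(x)v_i(F(x))\le\cJ_i$.

If player $i$ uses $\mu_i$, repeat the argument with $\sum_j\mu_j$ and $P$. By (E1) and (E3), $v_i$ solves \eqref{FK} off $P$, and we obtain equality. \qed

\subsection{Proofs of two lemmas}\label{app:lemmas}

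\begin{proof}[Proof of Lemma \ref{lem:ends}]
Players with $\rho_j<0$ near $0$ are covered by Lemma \ref{lem:contact}(ii). Let $\rho_i>0$ and $\rho_j<0$, $j\ne i$, on $(0,\delta]$. Then $\mu_{-i}=0$ there and $v_i(0+)=0$.

Let $(a,b)$ be a component of $(0,\delta)\setminus\cC_i$. The function $v_i$ is affine on it, so $a=0$ would contradict $v_i\le\hG_i$ and $\hG_i'(0+)=-\infty$. Hence $v_i$ is tangent to $\hG_i$ at $a>0$, and strict convexity forces $b=\delta$. Thus
\[
v_i(\delta)=\hG_i(a)+\hG_i'(a)(\delta-a).
\]
The right-hand side tends to $-\infty$ as $a\downarrow0$, uniformly over nearby costs. So $a\ge\eps$ for some $\eps>0$ depending only on the bound for $|v|$. Lemma \ref{lem:contact}(iii) concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
In any solution $v_i$ is convex on the components of $\{v_i>\hL_i\}$ and concave on those of $\{v_i<\hL_i\}$. Fix a small $\delta>0$. If $y$ lies in a component $(a,b)$ of the first set, then $v_i'(y+)$ is at most the slope of the chord from $y$ to $b\wedge(y+\delta)$. This slope is bounded above either by $2\|v_i\|_\infty/\delta$ or by the local Lipschitz constant of $\hL_i$. The other three bounds are symmetric. So the $v^n_i$ are locally Lipschitz, uniformly in $n$, and $(\mu^n,v^n)\to(\mu,v)$ along a subsequence.

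Where $u_i>0$ we have $\mu_i^n=0$ locally for large $n$, which gives (E1). For (E2), let $z\in P_j$ and $i\ne j$, and suppose $v_i(z)\ne\hL_i(z)$. On a neighbourhood $O$ of $z$, for some $c>0$ and all large $n$, we then have either $(v_i^n)''\ge c\mu^n_{-i}$ or $(v_i^n)''\le-c\mu^n_{-i}$. The Lipschitz bound keeps $\mu_j^n(O)$ bounded, which contradicts $z\in P_j$.

Off $P_{-i}$ the measures $\mu^n_{-i}$ converge vaguely. So $\nu_i^n$ converges as a distribution to $\nu_i:=v_i''-(v_i-\hL_i)\mu_{-i}$, which is therefore non-negative. Compact sets disjoint from $P$ eventually miss $P_i^n$, so $\nu_i$ is carried by $P_i$. This is (E3).
\end{proof}

\end{document}
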